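\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,xcolor}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtcolorbox{majorresult}{enhanced,breakable,colback=blue!1!white,
 colframe=blue!32!black,boxrule=0.5pt,arc=1.2pt,parbox=false}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Om}{\Omega}
\newcommand{\bl}{\widetilde{\mathrm{bl}}}
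\newcommand{\mj}{\operatorname{mj}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Rt}{\operatorname{Rt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cw}{c^{\leftarrow}}
\newcommand{\cs}{c^{\downarrow}}

\title{\bfseries Mahonian Block Identities for Skew Plane Partitions\\[3pt]
\large Volume Weights, Marked Words and Crown Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kahane conjectured, and Til\`epe proved, that $n!$ times the order
polynomial of an $n$-cell skew diagram enumerates its labelings by their
number of blocks. We lift this identity from the number of bounded plane
partitions to their volume generating function. First, we construct an
explicit Mahonian statistic $\mj$ and prove, for every skew diagram, that
\[
 [n]_q!\sum_{\pi}q^{|\pi|}=\sum_\sigma q^{\mj(\sigma)}[t]_q^{\,\bl(\sigma)},
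\]
where $\pi$ runs over the plane partitions with entries less than $t$.
The left side is therefore a polynomial in $q$ and $[t]_q$ with
nonnegative coefficients. This was known for straight shapes
(Fomin--Kirillov) and at $q=1$ (Ferroni--Morales--Panova). Second, a
diagram with $m$ columns carries $2^{m-1}$ identities of this kind, all
obtained from a multivariate block identity. Third, Kahane's companion
identity for circular fences has no such refinement: positivity fails for
every crown. The proofs combine flagged transfer matrices with a
decomposition of the integer labelings into $n!$ cones on which the
block roots are constant.
\end{abstract}

\noindent\textbf{Keywords.} Plane partitions; skew Young diagrams; block
statistics; Mahonian statistics; $q$-Ehrhart polynomials; flagged
determinants.\\
\textbf{MSC 2020.} 05A15, 05A30, 06A07, 05E05.

\section{Introduction}\label{sec:intro}
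Let $D$ be a skew Young diagram with $n$ cells, let $P_D$ be its cell
poset, and let $\Sy(D)$ be the set of bijections $D\to\{1,\ldots,n\}$.
The order polynomial $\Om(P_D;t)$ counts the set $\PP_t(D)$ of plane
partitions of shape $D$ with entries in $\{0,\ldots,t-1\}$. Ferroni,
Morales and Panova \cite{FMP} proved that its coefficients are
nonnegative. Kahane \cite{Kah} introduced a block statistic $\bl_D$ to
explain this, and conjectured that
\begin{equation}\label{eq:kahane}
 n!\,\Om(P_D;t)=\sum_{\sigma\in\Sy(D)}t^{\bl_D(\sigma)}.
\end{equation}
He proved the case of fences. Huang \cite{Hua} gave another proof of that
case and settled the companion conjecture for circular fences. White
\cite{Whi} treated two-row rectangles, and Til\`epe
\cite[Thm.~6.2]{Til} proved \eqref{eq:kahane} for all skew diagrams.

Plane partitions are classically counted by their volume $|\pi|$, the sum
of the entries, which \eqref{eq:kahane} does not record. Put
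$[k]_q=1+q+\cdots+q^{k-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. For a straight
shape, Fomin and Kirillov \cite{FK} expressed
$[n]_q!\sum_{\pi}q^{|\pi|}$ as a sum, over the reduced words
$a_1\cdots a_n$ of a dominant permutation, of a power of $q$ times
$\prod_i[t-1+a_i]_q$. Their formula rests on a theorem of Fomin and
Stanley \cite{FS}, and it was proved bijectively in \cite{BHY}. It implies
positivity in the two variables $q$ and $[t]_q$. As far as we know, this
positivity had been extended to general skew shapes only at $q=1$.

Our main result refines \eqref{eq:kahane} by volume, for all skew
diagrams and with the block statistic unchanged:
\begin{equation}\label{eq:intro}
 [n]_q!\sum_{\pi\in\PP_t(D)}q^{|\pi|}
 =\sum_{\sigma\in\Sy(D)}q^{\mj(\sigma)}\,[t]_q^{\,\bl_D(\sigma)}.
\end{equation}
The statistic $\mj$ is given by a short insertion rule. At $q=1$ we
recover \eqref{eq:kahane}. At $t=1$ the identity says that $\mj$ is
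Mahonian, and at $t=2$ it gives the rank polynomial of the lattice of
ideals of $P_D$.

The proof replaces bijective labels by integer labels whose lower bound
rises by one from each column to the next. Summing these labelings level
by level gives the plane partition side of \eqref{eq:intro}. Grouping
them into $n!$ cones gives the permutation side. Because the lower bounds
vary, the cones are not those of ordinary standardization, and the key
point is that they still determine the block roots.

After preliminaries on $q$-order polynomials (Section~\ref{sec:volume}),
we show that crowns admit no formula like \eqref{eq:intro}
(Section~\ref{sec:crowns}). We then construct the statistic and the cones
(Section~\ref{sec:blocks}), develop the transfer matrices
(Section~\ref{sec:transfer}), and prove the identities
(Section~\ref{sec:main}). Section~\ref{sec:scope} discusses their scope,
and Section~\ref{sec:check} contains a worked example.

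\section{Volume weights and order polynomials}\label{sec:volume}
For a poset $P$ with $n\ge1$ elements and an integer $t\ge1$, put
\[
 \Om_q(P;t)=\sum_{\pi}q^{|\pi|},\qquad |\pi|=\sum_{p\in P}\pi(p),
\]
where $\pi$ runs over the weakly order-reversing maps
$P\to\{0,\ldots,t-1\}$. We denote the lattice of lower ideals by
$\JJ(P)$. Fix a natural labeling of $P$, and let $\LL(P)$ be the set of
linear extensions, written as words. For such a word $w$, let $d(w)$ be
the number of descents and $\maj(w)$ the sum of their positions.

\begin{lemma}[The two-variable polynomial]\label{lem:F}
There is a unique $F_P\in\ZZ[q,x]$ with
$F_P(q,[t]_q)=[n]_q!\,\Om_q(P;t)$ for all $t\ge1$, namely
\begin{equation}\label{eq:F}
 F_P(q,x)=\sum_{w\in\LL(P)}q^{\maj(w)-\binom{d(w)+1}2}
 \prod_{i=1}^{d(w)}\bigl(x-[i]_q\bigr)
 \prod_{i=0}^{n-1-d(w)}\bigl([i]_q+q^ix\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The theory of $P$-partitions \cite[\S3.15]{Sta} gives
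\[
 \Om_q(P;t)=\sum_{w\in\LL(P)}q^{\maj(w)}\binom{n+t-1-d(w)}{n}_{\!q}.
\]
Multiply by $[n]_q!$ and use $[t+i]_q=[i]_q+q^i[t]_q$ and
$[t-i]_q=q^{-i}([t]_q-[i]_q)$. A term with $d(w)\ge t$ vanishes in both
formulas. The exponents in \eqref{eq:F} are nonnegative, since $d$
distinct positive integers have sum at least $\binom{d+1}2$. Uniqueness
holds because the elements $[t]_q$ are pairwise distinct.
\end{proof}

Since $[k+1]_q=1+q[k]_q$, the polynomial $F_P(q,1+qx)/[n]_q!$ is
Chapoton's $q$-Ehrhart polynomial \cite{Cha} of the order polytope of the
dual poset $P^*$. Its Newton polygon was determined by Kim and Song
\cite{KS}. An identity of the form \eqref{eq:intro}, with any two
statistics, can hold for $P$ only if $F_P$ has nonnegative coefficients.

\section{Crown obstructions to a Mahonian refinement}\label{sec:crowns}
A poset with no three-element chain is a \emph{zigzag} if its Hasse
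diagram is a path, and a \emph{crown} if its Hasse diagram is a cycle.
Crowns are circular fences, so they satisfy a block identity at $q=1$
\cite{Hua}. The next result shows that such an identity need not lift to
general $q$.

\begin{majorresult}
\begin{proposition}[First-order obstruction]\label{prop:crown}
Let $P$ be a connected poset with $n\ge2$ elements and no three-element
chain. Suppose that $P$ has $\mu$ minimal elements and that each maximal
element $e$ covers $k_e$ elements. Then, modulo $q^2$,
\begin{equation}\label{eq:first-order}
 F_P(q,x)\equiv x^\mu+q\Bigl((n-1)x^\mu
   +\sum_e(x-1)^{k_e}x^{\mu+1-k_e}\Bigr).
\end{equation}
If $F_P$ has nonnegative coefficients, then the Hasse diagram is a tree
and every $k_e\le2$. For every crown, the coefficient of $qx^\mu$ is $-1$.
\end{proposition}
\end{majorresult}
\begin{proof}
Label the set $A$ of minimal elements by $1,\ldots,\mu$. Let $\LL_0$ be
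the set of linear extensions consisting of a permutation $v$ of $A$
followed by $\mu+1,\ldots,n$. The term of \eqref{eq:F} for such a word is
the term of $v$ in $F_A=[\mu]_q!\,x^\mu$, multiplied by the factors
$[i]_q+q^ix$ with $\mu-d(v)\le i\le n-1-d(v)$. Each of these $n-\mu$
factors is $1+q$ modulo $q^2$, except for $i=1$, where it is
$1+q+q(x-1)$. The exception occurs only for the decreasing permutation,
whose term in $F_A$ is $x(x-1)^{\mu-1}$ modulo $q$. Hence $\LL_0$
contributes
\[
 \bigl(1+(n-1)q\bigr)x^\mu+qx(x-1)^\mu .
\]

A word contributes modulo $q^2$ only if its descent set is
$\{1,\ldots,d\}$ or $\{1,\ldots,d-1,d+1\}$. Its initial decreasing run
lies in $A$. If it is not in $\LL_0$, it must therefore be of the second
type, with $w_{d+1}=e$ maximal. It then consists of a set $T\subseteq A$
in decreasing order, the letter $e$, and the remaining letters in
increasing order. Here $T$ contains the $k_e$ elements below $e$. Every
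such pair $(T,e)$ occurs except $(A,\mu+1)$, which has no descent at $e$.
Each contributes $qx(x-1)^{|T|}$, for a total of
\[
 q\sum_e(x-1)^{k_e}x^{\mu+1-k_e}-qx(x-1)^\mu .
\]
This proves \eqref{eq:first-order}. The coefficients of $qx^\mu$ and
$qx^{\mu-2}$ are $n-1-\sum_ek_e$ and $-\sum_e\binom{k_e}3$. The remaining
claims follow because the Hasse diagram is connected and has $\sum_ek_e$
edges.
\end{proof}

\section{Canonical blocks and marked words}\label{sec:blocks}
We use matrix coordinates and write
\[
 D=\{(i,j):1\le j\le m,\ a_j<i\le b_j\},
\]
where $(a_j)$ and $(b_j)$ are weakly decreasing and $a_j\le b_j$. The
diagram may be disconnected. The order of $P_D$ is coordinatewise, and
$\PP_t(D)$ is the set of weakly order-reversing maps
$D\to\{0,\ldots,t-1\}$. For $c=(i,j)$ put $j(c)=j$, $\cw=(i,j-1)$ and
$\cs=(i+1,j)$. Every skew diagram has the property
\begin{equation}\label{eq:convex}
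 \cw,\cs\in D\quad\Longrightarrow\quad(i+1,j-1)\in D.
\end{equation}
The \emph{scan} visits the columns from left to right, and each column
from bottom to top.

\subsection{The median rule with ties}
\begin{definition}[Roots]\label{def:roots}
For $y:D\to\ZZ$, define $\rho_y$ along the scan by
\[
 \rho_y(c)=\operatorname{median}\bigl(\rho_y(\cw),\,y(c),\,\rho_y(\cs)\bigr).
\]
An absent left neighbor has value $-\infty$, and an absent lower neighbor
has value $+\infty$. The set of \emph{roots} of $y$ is
\[
 \Rt(y)=\{c\in D:\rho_y(\cw)<y(c)\le\rho_y(\cs)\}.
\]
For $\sigma\in\Sy(D)$ put $\bl_D(\sigma)=|\Rt(-\sigma)|$.
\end{definition}

For $y=-\sigma$, the value $y(c)$ never equals either bound. After
reversing signs, the rule is then the median construction of
\cite[Lemma~4.3]{Til}, which produces one root for each of Kahane's
blocks. Thus $\bl_D$ is exactly the statistic in \eqref{eq:kahane}.

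\begin{lemma}[Fibers of the median rule]\label{lem:fiber}
The map $\rho_y$ is order-preserving. If $f:D\to\ZZ$ is order-preserving,
with the same convention at absent neighbors, then $\rho_y=f$ if and only
if every cell satisfies
\[
 f(\cw)<f(c)\ \Rightarrow\ y(c)\ge f(c),
 \qquad
 f(c)<f(\cs)\ \Rightarrow\ y(c)\le f(c).
\]
In that case $c$ is a root if and only if $f(\cw)<f(c)=y(c)$.
\end{lemma}
\begin{proof}
We show $\rho_y(\cw)\le\rho_y(c)\le\rho_y(\cs)$ by induction along the
scan. It suffices to check $\rho_y(\cw)\le\rho_y(\cs)$. This is trivial
if a neighbor is absent. Otherwise the value at the cell in
\eqref{eq:convex} lies between the two, by induction.

For $A\le F\le B$, the equation $\operatorname{median}(A,u,B)=F$ holds
exactly when $A<F$ implies $u\ge F$ and $F<B$ implies $u\le F$. When it
holds, $A<u\le B$ is equivalent to $A<F=u$. Apply these two facts at each
cell in scan order.
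\end{proof}

\subsection{The Mahonian statistics}
Columns on opposite sides of an empty column share no row. Deleting empty
columns therefore changes neither $P_D$ nor the roots, and we assume from
now on that all $m$ columns of $D$ are nonempty. Fix a set
$S\subseteq\{2,\ldots,m\}$. The case needed for \eqref{eq:intro} is
$S=\{2,\ldots,m\}$.

\begin{definition}[Marked-word statistic]\label{def:mj}
Let $\sigma\in\Sy(D)$. During the scan, keep the visited cells in a word,
in decreasing order of $\sigma$, with some letters marked. Treat each new
cell $c$ as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $c$ is the bottom cell of a column in $S$, erase the leftmost
mark.
\item Insert $c$ in its place. Its \emph{cost} is the number of unmarked
letters to its left, plus the number of all letters to its right if the
letter immediately to its right is marked.
\item Mark $c$, and unmark the letter immediately to its right, if any.
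\end{enumerate}
Let $\mj_S(\sigma)$ be the total cost, and put $\mj=\mj_{\{2,\ldots,m\}}$.
\end{definition}

Step (1) is always possible, because the most recent letter is marked. In
a word with $k$ letters, $u$ of them unmarked, the gaps not followed by a
marked letter cost $0,1,\ldots,u$ from left to right. The other gaps cost
$k,k-1,\ldots,u+1$. Hence $\sum_\sigma q^{\mj_S(\sigma)}=[n]_q!$, that
is, $\mj_S$ is Mahonian. This labeling of the gaps is modeled on
Carlitz's insertion proof for the major index \cite{Car}. The added
ingredient is the erasure in step (1).

\subsection{Cones of integer labelings}
Put $\ell_j=|S\cap\{1,\ldots,j\}|$, and define
\[
 Y=\{y:D\to\ZZ\ :\ y(c)\ge\ell_{j(c)}\text{ for all }c\},
 \qquad \|y\|=\sum_c\bigl(y(c)-\ell_{j(c)}\bigr).
\]
Since $\rho_y(c)\ge\min\{y(c),\rho_y(\cs)\}$, induction up each column
gives
\begin{equation}\label{eq:floor}
 \rho_y(c)\ge\ell_{j(c)}\qquad(y\in Y).
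\end{equation}

\begin{majorresult}
\begin{lemma}[Cone decomposition]\label{lem:cones}
The set $Y$ is a disjoint union of sets $C_\sigma$, $\sigma\in\Sy(D)$,
such that $\Rt(y)=\Rt(-\sigma)$ for all $y\in C_\sigma$, and
\begin{equation}\label{eq:cone-sum}
 \sum_{y\in C_\sigma}q^{\|y\|}
 =\frac{q^{\binom n2-\mj_S(\sigma)}}{(1-q)(1-q^2)\cdots(1-q^n)}.
\end{equation}
\end{lemma}
\end{majorresult}
\begin{proof}
Run Definition~\ref{def:mj} with two further pieces of data: an integer
$\ell$, initially $0$, and an \emph{offset} $s(e)$ for each letter, equal
to $0$ when $e$ is inserted. Whenever step (1) erases a mark, add $1$ to
$\ell$ and to the offsets of all letters strictly to the left of that
mark. Thus $\ell=\ell_j$ while column $j$ is being inserted.

Suppose the current word is $e_1\cdots e_k$. Let $\delta_i$ be $1$ if
$e_i$ is marked and $0$ otherwise. The \emph{current cone} $C$ consists
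of the integer functions $y$ on $\{e_1,\ldots,e_k\}$ such that
\begin{equation}\label{eq:cone}
 \eta_i-\eta_{i-1}\ge\delta_i\quad(1\le i\le k),\qquad
 \text{where }\eta_0=\ell-1,\quad \eta_i=y(e_i)+s(e_i).
\end{equation}
Its \emph{apex} is the point where all these inequalities are equalities.
Let $C_\sigma$ be the final cone.

\smallskip\noindent\emph{The partition.}
Erasing the mark of $e_g$ raises $\eta_0,\ldots,\eta_{g-1}$ by one and
lowers $\delta_g$ by one. It therefore leaves $C$ unchanged.

Now let $c$ be the next cell to be inserted, and extend $y\in C$ by a
value $y(c)\ge\ell$. With $\eta_{k+1}=+\infty$, exactly one
$i\in\{0,\ldots,k\}$ satisfies
\begin{equation}\label{eq:gap}
 \eta_i<y(c)\le\eta_{i+1}.
\end{equation}
By step (3), these are the new inequalities in \eqref{eq:cone} when $c$
is inserted after $i$ letters. Conversely, they imply the discarded
inequality $\eta_{i+1}-\eta_i\ge\delta_{i+1}$, and with the retained ones
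they imply $y(c)\ge\ell$. So the $k+1$ possible new cones partition
$C\times\ZZ_{\ge\ell}$. By induction, the sets $C_\sigma$ partition $Y$.

\smallskip\noindent\emph{The generating function.}
In the final cone, the numbers $\eta_i-\eta_{i-1}-\delta_i$ are arbitrary
nonnegative integers. Raising the $i$th of them by one raises $\|y\|$ by
$n-i+1$, which gives the denominator of \eqref{eq:cone-sum}.

Suppose $c$ is inserted after $i$ of the $k$ letters. The new apex has
$y(c)-\ell=\delta_1+\cdots+\delta_i$, and the value at each of the $k-i$
later letters rises by $1-\delta_{i+1}$. The cost of $c$ is
$i-(\delta_1+\cdots+\delta_i)+(k-i)\delta_{i+1}$, where the last term is
absent if $i=k$. Hence the value of $\|\cdot\|$ at the apex rises by $k$
minus the cost. Summing over $0\le k<n$ gives the numerator.

\smallskip\noindent\emph{The roots.}
Let $r(d)$ be the cell with $\rho_{-\sigma}(d)=-\sigma(r(d))$. We prove
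the following two assertions together, by induction along the scan.
\begin{enumerate}[label=(\roman*)]
\item For every $y$ in the current cone and every inserted cell $d$, we
have $\rho_y(d)=y(r(d))$, and $d$ is a root of $y$ exactly when it is a
root of $-\sigma$.
\item While column $j$ is being inserted, $s(r(d))=0$ for every inserted
cell $d$ in column $j-1$ or $j$.
\end{enumerate}
Consider the insertion of $c$, and let $y$ lie in the new cone. Its
restriction lies in the old cone, so (i) holds at earlier cells. Let $e$
be an earlier letter with offset zero. By \eqref{eq:cone} and
\eqref{eq:gap}, we have $y(e)<y(c)$ exactly when $e$ stands to the left
of $c$, that is, when $-\sigma(e)<-\sigma(c)$. By (ii), this applies to
$r(\cw)$ and $r(\cs)$ whenever these neighbors exist. Consequently $y$
and $-\sigma$ fall into the same one of the three cases
\[
 y(c)\le\rho_y(\cw),\qquad
 \rho_y(\cw)<y(c)\le\rho_y(\cs),\qquad
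 \rho_y(\cs)<y(c).
\]
In these cases the median is the value at $r(\cw)$, at $c$ and at
$r(\cs)$, respectively. This proves (i) at $c$. It also proves (ii),
since $r(c)$ is one of these three cells.

It remains to check (ii) on passing from column $j$ to column $j+1$.
Offsets change only if $j+1\in S$. In that case let $e_g$ be the leftmost
marked letter, and let $y^0$ be the apex, just before the erasure. For
$i<g$ we have $y^0(e_i)\le\eta_i=\ell_j-1$. For $d$ in column $j$,
assertion (i) and \eqref{eq:floor}, applied to the first $j$ columns,
give
\[
 y^0(r(d))=\rho_{y^0}(d)\ge\ell_j.
\]
Thus $r(d)$ is not among $e_1,\ldots,e_{g-1}$, and its offset stays zero.
\end{proof}

\begin{remark}\label{rem:classical}
If $D$ is a single row, then $\mj$ is the number of inversions of
$\sigma$, because every mark is erased before the next insertion. If
$S=\varnothing$ and $D$ is arbitrary, a letter is marked exactly when it
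is first in the word or was scanned after the letter on its left.
Evaluating $\|\cdot\|$ at the apex then shows that $\mj_\varnothing$ is
a major index: it is the sum of the labels $k<n$ that are scanned before
$k+1$.
\end{remark}

\section{Flagged transfer matrices}\label{sec:transfer}
We identify an ideal $I\in\JJ(P_D)$ with the weakly decreasing sequence
$\kappa$ such that $a_j\le\kappa_j\le b_j$ and
$I=\{(i,j):a_j<i\le\kappa_j\}$. Let $\theta,\alpha,\gamma\in\mathbb R^m$,
where a scalar stands for a constant vector. The weight of a skew
subdiagram $B\subseteq D$ is $\prod_{c\in B}(u_c-v_c)$, where
\begin{equation}\label{eq:weight}
 u_c=\begin{cases}\theta_{j(c)},&\cw\in B,\\
                  \alpha_{j(c)},&\cw\notin B,\end{cases}
 \qquad
 v_c=\begin{cases}0,&\cs\in B,\\
                  \gamma_{j(c)},&\cs\notin B.\end{cases}
\end{equation}
For $1\le h\le m$, let $M_h^\theta(\alpha,\gamma)$ be the following matrix
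indexed by $\JJ(P_D)$. Its $(I,J)$ entry is the weight of $J\setminus I$
if $I\subseteq J$ and $J\setminus I$ lies in the first $h$ columns, and
it is zero otherwise.

\begin{lemma}[Composition law]\label{lem:compose}
For all $\theta,\alpha,\gamma,\varepsilon\in\mathbb R^m$,
\[
 M_h^\theta(\alpha,\gamma)\,M_h^\theta(\gamma,\varepsilon)
 =M_h^\theta(\alpha,\varepsilon),
 \qquad M_h^\theta(\alpha,\alpha)=\Id.
\]
\end{lemma}
\begin{proof}
Only entries with $I\subseteq J$ and $B=J\setminus I$ in the first $h$
columns can be nonzero. Consider the functions $y:B\to\{0,1,2,3\}$. In
column $j$, give the four values the weights
\[
 \theta_j-\alpha_j,\qquad\alpha_j-\gamma_j,\qquad
 \gamma_j-\varepsilon_j,\qquad\varepsilon_j,
\]
whose tail sums are $\theta_j,\alpha_j,\gamma_j,\varepsilon_j$. The
weight of $y$ is the product over its cells. Apply the median rule in the
diagram $B$, and let $W$ be the total weight of those $y$ for which
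$\rho_y$ takes only the values $1$ and $2$.

Such a map $\rho_y$ equals $1$ on $K\setminus I$ and $2$ on
$J\setminus K$, for an ideal $K$ between $I$ and $J$. By
Lemma~\ref{lem:fiber}, fixing $K$ restricts each $y(c)$ separately. A
lower bound is imposed exactly when $\cw$ is outside the level set of
$c$, and an upper bound exactly when $\cs$ is outside it. The total
weight for this $K$ is therefore
$M_h^\theta(\alpha,\gamma)[I,K]\,M_h^\theta(\gamma,\varepsilon)[K,J]$.

On the other hand, medians commute with weakly increasing maps, so we may
merge $1$ and $2$ into one value of weight $\alpha_j-\varepsilon_j$. The
condition becomes that $\rho_y$ equals this value everywhere, and
Lemma~\ref{lem:fiber} gives $W=M_h^\theta(\alpha,\varepsilon)[I,J]$.

Finally, the first scanned cell of a nonempty $B$ has neither neighbor in
$B$. Its factor $\alpha_j-\gamma_j$ vanishes when $\alpha=\gamma$.
\end{proof}

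We next let these matrices act on determinants. Fix real numbers
$\tau_1,\ldots,\tau_m$ and put $E_i(z)=\prod_{k\le i}(1-\tau_kz)$. For a
tuple $H=(H_1,\ldots,H_m)$ of power series in $z$ and $\nu\in\ZZ^m$,
define
\begin{equation}\label{eq:Delta}
 \Delta_H(\nu)=\det\left(\bigl[z^{\,b_i-\nu_j-i+j}\bigr]\,
   \frac{H_j(z)}{E_i(z)}\right)_{i,j=1}^m .
\end{equation}
Restricted to ideals, $\Delta_H$ is a column vector indexed by
$\JJ(P_D)$. Write $E=(E_1,\ldots,E_m)$.

\begin{lemma}[Boundary values]\label{lem:boundary}
If $\nu$ is weakly decreasing and $\nu_k>b_k$ for some $k$, then
$\Delta_H(\nu)=0$. For an ideal $I$, the value $\Delta_E(I)$ is $1$ if
$I=D$ and $0$ otherwise.
\end{lemma}
\begin{proof}
In the first case the exponent in \eqref{eq:Delta} is negative whenever
$i\ge k\ge j$. This gives a zero block of size $(m-k+1)\times k$, so the
determinant vanishes.

Now let $H=E$, and let $\kappa$ represent $I$. For $i\le j$, the series
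$E_j/E_i$ is a polynomial of degree at most $j-i$. If $\kappa_k<b_k$,
the exponent exceeds $j-i$ whenever $i\le k\le j$, which gives a zero
block of size $k\times(m-k+1)$. If $\kappa=b$, the matrix is upper
unitriangular.
\end{proof}

\begin{majorresult}
\begin{lemma}[Strip expansion]\label{lem:strip}
Suppose that $H_j=(1-\theta_jz)H_{j-1}$ for $2\le j\le h$. Let
$\gamma,\theta'\in\mathbb R^m$ satisfy, for each $2\le j\le h$, one of
the conditions
\[
 \textup{(A)}\quad\gamma_{j-1}=\gamma_j,\ \ \theta'_j=\theta_j;
 \qquad\qquad
 \textup{(B)}\quad\theta_j=\gamma_{j-1},\ \ \theta'_j=\gamma_j .
\]
Put $H'_j=(1-\gamma_jz)H_j$ for $j\le h$ and $H'_j=H_j$ for $j>h$. Then
\[
 \Delta_{H'}=M_h^{\theta'}(0,\gamma)\,\Delta_H,
 \qquad
 \Delta_H=M_h^{\theta'}(\gamma,0)\,\Delta_{H'}.
\]
\end{lemma}
\end{majorresult}
\begin{proof}
The second identity follows from the first by Lemma~\ref{lem:compose}.
To prove the first, fix an ideal $\kappa$. Linearity in the columns gives
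\begin{equation}\label{eq:multilinear}
 \Delta_{H'}(\kappa)=\sum_{T\subseteq\{1,\ldots,h\}}
  \Delta_H(\kappa+\mathbf1_T)\prod_{j\in T}(-\gamma_j).
\end{equation}

\smallskip\noindent\emph{Straightening.}
Let $\phi_j(k)$ be the $j$th column of the matrix in \eqref{eq:Delta}
when $\nu_j=k$. For $2\le j\le h$, the hypothesis on $H$ gives
$\phi_j(k+1)=\phi_{j-1}(k)-\theta_j\phi_{j-1}(k+1)$. Hence, displaying
positions $j-1$ and $j$,
\begin{equation}\label{eq:straighten}
 \Delta_H(\ldots,k,k+1,\ldots)=\theta_j\,\Delta_H(\ldots,k+1,k+1,\ldots).
\end{equation}
Divide $\{1,\ldots,h\}$ into maximal runs on which $\kappa$ is constant.
Suppose a run starts at $g$ and its largest member in $T$ is $j$.
Applying \eqref{eq:straighten} from right to left adds to $T$ each
missing index $i$ with $g\le i<j$, and produces a factor $\theta_{i+1}$.
Thus \eqref{eq:multilinear} becomes a combination of the values
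$\Delta_H(\nu)$, where $\nu$ arises from $\kappa$ by adding one on an
initial segment of each run. The coefficient is a product over the runs.
An empty segment contributes $1$, and a segment $g,\ldots,j$ contributes
\begin{equation}\label{eq:segment}
 -\gamma_j\prod_{i=g+1}^{j}(\theta_i-\gamma_{i-1})
 =-\gamma_g\prod_{i=g+1}^{j}(\theta'_i-\gamma_i).
\end{equation}
This equality is clear if (A) holds for all $g<i\le j$. Otherwise (B)
holds for some such $i$, and both sides vanish.

\smallskip\noindent\emph{Comparison with the matrix.}
Each such $\nu$ is weakly decreasing. By Lemma~\ref{lem:boundary}, we may
discard those that do not represent ideals. The rest are exactly the
ideals obtained from $\kappa$ by adding at most one cell in each of the
first $h$ columns. For them, the product of the right sides of
\eqref{eq:segment} is $M_h^{\theta'}(0,\gamma)[\kappa,\nu]$, by
\eqref{eq:weight}.

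All other entries in this row of the matrix vanish. Indeed, suppose the
added diagram $B$ contains two cells $c,\cs$, and choose them as far left
as possible. Then $\cw\notin B$ by \eqref{eq:convex} for $B$, so
$u_c=v_c=0$.
\end{proof}

\section{Mahonian block identities}\label{sec:main}
For $\pi\in\PP_t(D)$, define
\[
 \pi_S(c)=\begin{cases}
 0,&\text{if }j(c)\notin S,\ \cw\in D\text{ and }\pi(\cw)=\pi(c),\\
 \pi(c),&\text{otherwise},\end{cases}
 \qquad |\pi|_S=\sum_{c\in D}\pi_S(c).
\]
For $S=\{2,\ldots,m\}$, the number $|\pi|_S$ is the volume. For
$S=\varnothing$, it counts each value once in every row where it occurs.

\begin{majorresult}
\begin{theorem}[Multivariate block identity]\label{thm:multi}
Let $t\ge1$, let $(p_v)_{v>-t}$ be an absolutely summable real sequence,
and put $\beta_v=\sum_{u\ge v}p_u$. Then
\begin{equation}\label{eq:multi}
 \sum_{\pi\in\PP_t(D)}\ \prod_{c\in D}\beta_{\ell_{j(c)}-\pi_S(c)}
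 =\sum_{y\in Y}\ \prod_{c\notin\Rt(y)}p_{y(c)}
  \prod_{c\in\Rt(y)}\ \sum_{k=0}^{t-1}p_{y(c)-k}.
\end{equation}
\end{theorem}
\end{majorresult}
\begin{proof}
Take $\tau_j=\beta_{\ell_j}$ in \eqref{eq:Delta}. For $0\le k\le t$,
define a tuple $U^k$ by
\[
 U^k_j(z)=E_j(z)\prod_{s=0}^{k-1}(1-\beta_{\ell_j-s}z)^{-1}.
\]
We show that both sides of \eqref{eq:multi} equal
$\Delta_{U^t}(\varnothing)$.

\smallskip\noindent\emph{The plane partition side.}
For $j\ge2$, the difference $\ell_j-\ell_{j-1}$ is $1$ if $j\in S$ and
$0$ otherwise. Cancelling common factors gives
\[
 U^k_j=(1-\theta^k_jz)\,U^k_{j-1},\qquad\text{where}\quad
 \theta^k_j=\begin{cases}\beta_{\ell_j-k},&j\in S,\\
                         \beta_{\ell_j},&j\notin S.\end{cases}
\]
For $0\le k<t$, apply Lemma~\ref{lem:strip} with $h=m$, $H=U^{k+1}$,
$\theta=\theta^{k+1}$, $\theta'=\theta^k$ and
$\gamma_j=\beta_{\ell_j-k}$. Condition (A) holds for $j\notin S$,
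condition (B) holds for $j\in S$, and $H'=U^k$. Hence
$\Delta_{U^{k+1}}=N_k\Delta_{U^k}$, where $N_k=M_m^{\theta^k}(\gamma,0)$.
Since $U^0=E$, Lemma~\ref{lem:boundary} gives
\[
 \Delta_{U^t}(\varnothing)=(N_{t-1}\cdots N_1N_0)[\varnothing,D].
\]
This entry is a sum over weakly increasing chains of ideals. Such a chain
corresponds to the plane partition $\pi$ that equals $k$ on the increment
$B$ belonging to $N_k$. A cell $c\in B$ in column $j$ has weight
$\beta_{\ell_j}$ if $j\notin S$ and $\cw\in B$, and weight
$\beta_{\ell_j-k}$ otherwise. We obtain the left side of
\eqref{eq:multi}.

\smallskip\noindent\emph{The levels of a labeling.}
The right side of \eqref{eq:multi} converges absolutely. Group its terms
by $f=\rho_y$. By Lemma~\ref{lem:fiber} and \eqref{eq:floor}, the map $f$
is order-preserving and nonnegative, and the level $B=f^{-1}(v)$ lies in
the first $h(v)$ columns, where $h(v)=\max\{j:\ell_j\le v\}$.

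For any such $f$, Lemma~\ref{lem:fiber} lets us sum over each $y(c)$
separately. Let $c\in B$ lie in column $j$, and suppose first that
$\cs\in B$. If $\cw\in B$, then $y(c)$ is any integer at least $\ell_j$
and $c$ is not a root, so the sum is $\tau_j$. If $\cw\notin B$, then
$y(c)\ge v$ and $c$ is a root exactly when $y(c)=v$, so the sum is
\[
 (p_v+\cdots+p_{v+1-t})+\beta_{v+1}=\beta_{v+1-t}.
\]
When $\cs\notin B$, the values $y(c)>v$ are excluded, which subtracts
$\beta_{v+1}$ in both cases. These are the weights \eqref{eq:weight}.
The right side of \eqref{eq:multi} therefore equals
\begin{equation}\label{eq:limit}
 \lim_{N\to\infty}(L_0L_1\cdots L_N)[\varnothing,D],
 \qquad L_v=M^\tau_{h(v)}(\beta_{v+1-t},\beta_{v+1}).
\end{equation}

\smallskip\noindent\emph{Telescoping.}
For $v\ge0$, define a tuple $V^v$ by
\[
 V^v_j(z)=E_j(z)\prod_{s=0}^{t-1}
   \bigl(1-\beta_{\max(v,\ell_j)-s}\,z\bigr)^{-1}.
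\]
Then $V^0=U^t$. For $j>h(v)$ we have $V^v_j=V^{v+1}_j$, while for
$j\le h(v)$,
\[
 (1-\beta_{v+1-t}z)V^v_j=(1-\beta_{v+1}z)V^{v+1}_j.
\]
In each case call the common value $K_j$. Both $V^v$ and $V^{v+1}$
satisfy the first hypothesis of Lemma~\ref{lem:strip} with $h=h(v)$ and
$\theta=\tau$. Apply that lemma twice, with constant $\gamma$ and
condition (A), and then use Lemma~\ref{lem:compose}:
\begin{align*}
 \Delta_{V^v}&=M^\tau_{h(v)}(\beta_{v+1-t},0)\,\Delta_K\\
 &=M^\tau_{h(v)}(\beta_{v+1-t},0)\,M^\tau_{h(v)}(0,\beta_{v+1})\,
   \Delta_{V^{v+1}}
 =L_v\,\Delta_{V^{v+1}}.
\end{align*}
Consequently $\Delta_{U^t}=L_0\cdots L_N\,\Delta_{V^{N+1}}$ for every
$N$.

The diagonal entries of $L_v$ are $1$. Every other nonzero entry contains
the factor $p_v+\cdots+p_{v+1-t}$, coming from the first scanned cell,
and its remaining factors are bounded uniformly in $v$. Thus
$\sum_v(L_v-\Id)$ converges absolutely, and the products
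$L_0\cdots L_N$ are bounded. Since $\beta_v\to0$, we have
$\Delta_{V^{N+1}}\to\Delta_E$. Lemma~\ref{lem:boundary} now shows that
the limit \eqref{eq:limit} is $\Delta_{U^t}(\varnothing)$.
\end{proof}

\begin{majorresult}
\begin{theorem}[Mahonian skew-shape block identity]\label{thm:main}
Let $D$ be any skew Young diagram with $n\ge1$ cells, with its nonempty
columns numbered $1,\ldots,m$. For every $S\subseteq\{2,\ldots,m\}$ and
every integer $t\ge1$,
\begin{equation}\label{eq:main}
 [n]_q!\sum_{\pi\in\PP_t(D)}q^{|\pi|_S}
 =\sum_{\sigma\in\Sy(D)}q^{\mj_S(\sigma)}\,[t]_q^{\,\bl_D(\sigma)}.
\end{equation}
In particular, the volume identity \eqref{eq:intro} holds, and
\begin{equation}\label{eq:F-main}
 F_{P_D}(q,x)=\sum_{\sigma\in\Sy(D)}q^{\mj(\sigma)}x^{\bl_D(\sigma)}.
\end{equation}
\end{theorem}
\end{majorresult}
\begin{proof}
Let $0<q<1$, and take $p_v=(1-q)q^v$ in Theorem~\ref{thm:multi}. Then
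$\beta_v=q^v$, and a root with label $v$ has weight $p_v[t]_{1/q}$.
Divide both sides of \eqref{eq:multi} by $\prod_cq^{\ell_{j(c)}}$ and
apply Lemma~\ref{lem:cones}:
\[
 \sum_{\pi\in\PP_t(D)}q^{-|\pi|_S}
 =(1-q)^n\sum_{y\in Y}q^{\|y\|}\,[t]_{1/q}^{\,|\Rt(y)|}
 =\frac{q^{\binom n2}}{[n]_q!}
  \sum_{\sigma\in\Sy(D)}q^{-\mj_S(\sigma)}\,[t]_{1/q}^{\,\bl_D(\sigma)}.
\]
Since $[n]_q!=q^{\binom n2}[n]_{1/q}!$, this is \eqref{eq:main} evaluated
at $1/q$. The two polynomials in \eqref{eq:main} thus agree on
$(1,\infty)$, so they are equal. Equation \eqref{eq:F-main} follows from
the uniqueness in Lemma~\ref{lem:F}.
\end{proof}

\begin{majorresult}
\begin{corollary}[Positivity and rank polynomials]\label{cor:positive}
For every skew diagram $D$, the polynomial $F_{P_D}(q,x)$ has nonnegative
integer coefficients. So does $[n]_q!$ times the $q$-Ehrhart polynomial
of the order polytope of $P_D$. Moreover,
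\[
 [n]_q!\sum_{I\in\JJ(P_D)}q^{|I|}
 =\sum_{\sigma\in\Sy(D)}q^{\mj(\sigma)}(1+q)^{\bl_D(\sigma)}.
\]
\end{corollary}
\end{majorresult}
\begin{proof}
The first claim is immediate from \eqref{eq:F-main}. For the second, apply
the first to the half-turn rotation of $D$, whose cell poset is $P_D^*$,
and substitute $1+qx$ for $x$. For the third, put $t=2$ and identify
$\pi$ with the ideal $\pi^{-1}(1)$.
\end{proof}

\begin{majorresult}
\begin{corollary}[A converse in height two]\label{cor:converse}
Let $P$ be a connected poset with no three-element chain. Then $F_P$ and
$F_{P^*}$ both have nonnegative coefficients if and only if $P$ is the
cell poset of a skew diagram.
\end{corollary}
\end{majorresult}
\begin{proof}
Sufficiency follows from Corollary~\ref{cor:positive}. For necessity we
may assume $|P|\ge2$. Proposition~\ref{prop:crown}, applied to $P$ and
$P^*$, shows that the Hasse diagram is a tree with all degrees at most
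two. So $P$ is a zigzag, which is the cell poset of a ribbon whose steps
alternate between north and east.
\end{proof}

\section{Scope and relation to earlier work}\label{sec:scope}
\noindent\textbf{Comparison with the case $q=1$.}\quad
The proof does not use \eqref{eq:kahane}, so it also gives an independent
proof of that identity. From \cite{Til} we take the median description of
the blocks and the use of transfer matrices on ideals. The matrices
$M_m^1(x,0)$ and $M_m^1(0,x)$ are the matrices $T_x$ and $Q_x$ of that
paper for the transposed diagram, and Lemma~\ref{lem:compose} extends the
relation $Q_xT_x=\Id$ proved there. The variable $q$ of
\cite[Cor.~6.3]{Til} plays a different role from ours. It weights one
level set of an order-preserving map, and the corresponding ideal remains
a summation index. In \eqref{eq:intro}, every level is weighted and the
sum is over labelings alone.

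\medskip\noindent\textbf{The determinants.}\quad
For $S=\{2,\ldots,m\}$, the left side of \eqref{eq:multi} is a flagged
skew Schur polynomial, whose determinant formula is due to Gessel and
Wachs \cite{Wac}. Kim \cite{Kim} proved formulas of this type for flagged
refined dual stable Grothendieck polynomials. We claim no novelty for the
determinant on the plane partition side, and derived it only to keep the
proof self-contained. Relation \eqref{eq:straighten} is a boundary
condition of the kind used by Sch\"utz \cite{Sch} for the exclusion
process. For $S=\varnothing$, the plane partition sum in \eqref{eq:main}
is a principal specialization of the dual stable Grothendieck polynomial
\cite{LP} of the transposed diagram. By Remark~\ref{rem:classical}, this
is what the ordinary major index computes. The erasures in
Definition~\ref{def:mj} are what turn it into the volume.

\medskip\noindent\textbf{What remains open.}\quad
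Our proof of \eqref{eq:main} is not bijective, because
Lemma~\ref{lem:strip} involves cancellation. A bijection for fences at
$q=1$ is given in \cite{Hua}. Corollary~\ref{cor:converse} concerns
height two only, and we do not know whether $F_P$ has nonnegative
coefficients for all shifted skew shapes. The results here have not been
formalized in a proof assistant.

\section{A worked example}\label{sec:check}
Let $D$ have shape $(2,1)$, with cells $A=(2,1)$, $B=(1,1)$ and $C=(1,2)$
in scan order, and let $S=\{2\}$. Denote marks by dots. After the first
column, the word is $\dot BA$ at cost $1$, or $\dot A\dot B$ at cost $0$.
Step (1) turns these into $BA$ and $A\dot B$. Inserting $C$ gives the
following values.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
Cells by decreasing label & $CBA$ & $BCA$ & $BAC$ & $CAB$ & $ACB$ & $ABC$\\
\midrule
Cost of $C$ & 0 & 1 & 2 & 0 & 2 & 1\\
$\mj$       & 1 & 2 & 3 & 0 & 2 & 1\\
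$\bl_D$     & 2 & 3 & 3 & 1 & 2 & 2\\
\bottomrule
\end{tabular}
\end{center}
The right side of \eqref{eq:F-main} is therefore
\[
 x+(2q+q^2)x^2+(q^2+q^3)x^3=x(1+qx)\bigl(1+(q+q^2)x\bigr).
\]
This agrees with \eqref{eq:F} for the two linear extensions $123$ and
$132$. At $x=1+q$ it equals $[3]_q!\,(1+q+2q^2+q^3)$, where the last
factor counts the five ideals of $P_D$ by size.

\end{document}
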